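\documentclass[twocolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sC}{\mathcal C}
\newcommand{\hP}{\widehat{\mathcal P}_{X,Y}}
\newcommand{\RT}{\mathfrak T}
\newcommand{\hX}{\hat X}
\newcommand{\hY}{\hat Y}
\newcommand{\hU}{\hat U}
\newcommand{\hV}{\hat V}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}
\newcommand{\RACI}{\mathcal R_{\mathsf{ACI}}}
\newcommand{\RARI}{\mathcal R_{\mathsf{ARI}}}
\newcommand{\CI}{\mathsf{CI}}
\newcommand{\RI}{\mathsf{RI}}
\newcommand{\nle}[1]{\stackrel{\mathrm{(#1)}}{\le}}

\begin{document}

\title{Elementary Proofs for Assisted Common Information and the Tension Bound on Secure Two-Party Sampling}
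\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prabhakaran and Prabhakaran introduced the region of tension of a pair of random variables and proved two main results about it. The region characterizes the rates at which a genie can help two observers agree on a common random variable, and it bounds the rate at which two parties can securely turn one correlation into another. Short, self-contained proofs of both results are given, in their full generality.

The code for the first result is built by a greedy covering, and each observer is sent a position in a list. No rate-distortion theory, random coding or binning is involved, and the observers agree with probability one. The converse and the bound for statistically secure sampling both follow from one lemma, which holds for sequences with arbitrary dependence. The lemma applies directly to the outputs of a protocol, so the theory of robust monotone regions is not needed.
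\end{abstract}

\section{Introduction}

In secure two-party sampling, Alice and Bob start with independent copies of a pair $(X,Y)$, talk over a noiseless channel, and must end with independent copies of another pair $(U,V)$. Both follow the protocol, but a party's view should say no more about the other's output than its own output does. The quantity of interest is the number of copies produced per copy consumed. Wolf and Wullschleger~\cite{WW08} bounded this rate by three monotones, and Winkler and Wullschleger~\cite{WW10} extended some of those bounds to statistical security.

Prabhakaran and Prabhakaran~\cite{PP14} improved these bounds by linking the problem to common information. They considered the triples
\[
\big(I(Y;Q|X),\ I(X;Q|Y),\ I(X;Y|Q)\big)
\]
for all auxiliary variables $Q$. The common information of G\'acs and K\"orner~\cite{GK73} concerns triples whose first two entries vanish, and that of Wyner~\cite{Wyner75} concerns triples whose last entry vanishes. All the triples together generate the \emph{region of tension} $\RT(X;Y)$.

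There are two main results in~\cite{PP14}, one for each half of its title. Its Theorem~III.1 determines the rate regions of the \emph{assisted common information} system, and identifies one of them with $\RT(X;Y)$. Its Corollary~V.8 says that statistically secure sampling at rate $r$ forces $\RT(X;Y)\subseteq r\cdot\RT(U;V)$. We give simpler proofs of both.

Most of the work in the first result is the construction of a code. In~\cite{PP14}, one perturbs $Q$ to have full support and designs a distortion measure for which $Q$ is an optimal test channel. One then solves a distributed lossy coding problem by a random codebook with two binnings, and recovers an entropy bound from the convexity and continuity of the rate-distortion function. When the genie's rates are zero, Csirmaz~\cite{Csirmaz23} instead quotes the Ahlswede--K\"orner lemma. His route extends to positive rates if one also quotes the Slepian--Wolf theorem, but the work then lies in those two coding theorems.

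Our construction uses the fact that the genie knows what each observer sees. It can therefore compute the list of codewords that an observer considers possible, and send a position in that list. The codebook is chosen greedily. The only probabilistic estimates needed are the inequalities of Chebyshev and Markov.

For the second result, \cite{PP14} defines robust monotone regions, proves a rate bound for them, and verifies that $\RT$ is one. This takes three monotonicity properties, additivity, convexity, closure, and a continuity estimate for $\RT$ with explicit dependence on the alphabet sizes. The continuity estimate is there because additivity requires independent pairs, and the outputs of a protocol are only close to independent. Later applications~\cite{PP14b,RP14} import the monotonicity theorem, and we know of no simpler published proof of the bound.

We reverse the order of two steps. Written in terms of conditional entropies, the reduction to a single letter needs no independence. We can thus reduce the actual outputs to a single letter first, and let the error vanish afterwards. By then the alphabets are fixed, and compactness suffices. No region of tension is ever formed for the views or for blocks of outputs.

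Several ingredients are borrowed. Greedy covering is classical~\cite{Lovasz75}, and is akin to Feinstein's maximal codes~\cite{Feinstein54}. Sending an index within a set known to both ends is how private messages are formed in the Gray--Wyner system~\cite{GW74,LE17}. The auxiliary variables in our two impossibility proofs are those of~\cite{PP14}, and our converse for the coding theorem is a rearrangement of theirs. Csirmaz~\cite{Csirmaz23} writes their additivity inequalities with a correction term for dependent pairs; our coordinates absorb this term. Viewing an auxiliary variable as a point of a convex hull follows Witsenhausen and Wyner~\cite{WW75}. Taking the limit after reducing nearly independent outputs to one letter is familiar from channel synthesis~\cite{Cuff13}.

\paragraph*{Outline} Section~\ref{sec:tension} recalls tension and proves the single-letter lemma. Section~\ref{sec:aci} proves the coding theorem, and Section~\ref{sec:crypto} proves the sampling bound. These two sections are independent of each other, and no result of~\cite{PP14} is assumed.

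\section{Tension and a Single-Letter Lemma}
\label{sec:tension}

\subsection{Definitions}

The variables $X,Y,U,V$ have finite alphabets $\sX,\sY,\sU,\sV$.\footnote{Auxiliary variables and views may take values in any standard Borel space. We take entropies only of variables with finitely many values.} We write $(X^n,Y^n)$ for $n$ independent copies of $(X,Y)$. Sequences with hats, such as $(\hX^n,\hY^n)$, may have any joint distribution. Logarithms are binary, $H_2$ is the binary entropy function, and $\Delta$ is total variation distance. Inequalities and lower limits of vectors are taken coordinatewise. The set $\hP$ consists of all $Q$ that are jointly distributed with $(X,Y)$ and take at most $|\sX||\sY|+2$ values.

\begin{definition}[\cite{PP14}]
The \emph{tension} of $(X,Y)$ given $Q$ is
\[
T(X;Y|Q)\triangleq\big(I(Y;Q|X),I(X;Q|Y),I(X;Y|Q)\big).
\]
The \emph{region of tension} $\RT(X;Y)$ is the set of $s\in\mathbb R_+^3$ such that $s\ge T(X;Y|Q)$ for some $Q$.
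\end{definition}

We shall compute with the vector
\begin{align*}
E(X;Y|Q)\triangleq\big(&H(Y|XQ),\ H(X|YQ),\\
&-H(XY|Q),\ -I(X;Y|Q)\big).
\end{align*}
Its fourth coordinate is the sum of the other three. For a fixed $p_{XY}$, a lower bound on $E$ gives an upper bound on $T$, because $I(Y;Q|X)=H(Y|X)-H(Y|XQ)$ and symmetrically.

\subsection{Reduction to a Single Letter}

We use the Fenchel--Eggleston form of Carath\'eodory's theorem~\cite[Appendix~A]{EK11}: each point in the convex hull of a compact connected set $\Gamma\subseteq\mathbb R^d$ is a convex combination of at most $d$ points of $\Gamma$. In particular, the hull is compact.

\begin{lemma}\label{lem:single}
Consider a sequence of triples $(\hX^n,\hY^n,Z)$, with $\hX_i\in\sX$ and $\hY_i\in\sY$. The length $n$ and the joint distribution may vary arbitrarily along the sequence. Suppose that $\frac1n\sum_i p_{\hX_i\hY_i}\to p_{XY}$. Then some $Q\in\hP$ satisfies
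\[
E(X;Y|Q)\ \ge\ \liminf\tfrac1nE(\hX^n;\hY^n|Z).
\]
\end{lemma}

\begin{IEEEproof}
Put $Z_i=(Z,\hX^{i-1},\hY^{i-1})$. By the chain rule, and since conditioning reduces entropy,
\begin{align*}
H(\hY^n|\hX^nZ)&\le\textstyle\sum_iH(\hY_i|\hX_iZ_i),\\
H(\hX^n|\hY^nZ)&\le\textstyle\sum_iH(\hX_i|\hY_iZ_i),\\
-H(\hX^n\hY^n|Z)&=-\textstyle\sum_iH(\hX_i\hY_i|Z_i).
\end{align*}
These three relations and their sum say that
\begin{equation}\label{eq:subadd}
\tfrac1nE(\hX^n;\hY^n|Z)\le\tfrac1n\textstyle\sum_iE(\hX_i;\hY_i|Z_i).
\end{equation}

For a p.m.f.\ $\mu$ on $\sX\times\sY$, let $E(\mu)$ be the vector $E$ of a pair with distribution $\mu$ and constant $Q$. The graph $\Gamma=\{(\mu,E(\mu))\}$ is compact and connected, and lies in an affine space of dimension $(|\sX||\sY|-1)+3$. The point
\[
\tfrac1n\textstyle\sum_i\big(p_{\hX_i\hY_i},\ E(\hX_i;\hY_i|Z_i)\big)
\]
is an average of points of $\Gamma$, over $i$ and the value of $Z_i$, so it lies in the compact convex hull of $\Gamma$. Along a subsequence, these points converge to a point $(p_{XY},e)$ of the hull. By~\eqref{eq:subadd}, $e$ is at least the lower limit in the statement. Write $(p_{XY},e)$ as a convex combination $\sum_q\lambda_q(\mu_q,E(\mu_q))$ with at most $|\sX||\sY|+2$ terms. Then $p(x,y,q)=\lambda_q\mu_q(x,y)$ defines a $Q\in\hP$ with $E(X;Y|Q)=e$.
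\end{IEEEproof}

Applied to a constant sequence with $n=1$, the lemma shows that $Q\in\hP$ suffices in the definition of $\RT(X;Y)$.

\section{The Assisted Common Information Regions}
\label{sec:aci}

One observer sees $X^n$, another sees $Y^n$, and a genie sees both. In a \emph{code} of length $n$, the genie sends observer $k$ a message $M_k\in\{1,\dots,N_k\}$, for $k=1,2$. The first observer computes an integer $W_1$ from $(X^n,M_1)$, and the second computes an integer $W_2$ from $(Y^n,M_2)$. All four maps are deterministic. A \emph{valid $(R_1,R_2)$ strategy} is a sequence of codes, one for each $n$, with
\[
\limsup\tfrac1n\log N_k\le R_k,\qquad \Pr[W_1\ne W_2]\to0 .
\]

\begin{definition}[\cite{PP14}]
The \emph{assisted common information region} $\RACI(X;Y)$ consists of all $(R_1,R_2,R_\CI)\in\mathbb R_+^3$ for which some valid $(R_1,R_2)$ strategy has
\[
\liminf\tfrac1nH(W_1)\ge R_\CI .
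\]
The \emph{assisted residual information region} $\RARI(X;Y)$ consists of all $(R_1,R_2,R_\RI)\in\mathbb R_+^3$ for which some valid $(R_1,R_2)$ strategy has
\[
\limsup\tfrac1nI(X^n;Y^n|W_1)\le R_\RI .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem III.1]{PP14}}]\label{thm:aci}
A triple $(R_1,R_2,R_\CI)\in\mathbb R_+^3$ lies in $\RACI(X;Y)$ if and only if some $Q\in\hP$ satisfies
\begin{equation}\label{eq:rates}
R_1\ge I(Y;Q|X),\qquad R_2\ge I(X;Q|Y)
\end{equation}
and $R_\CI\le I(XY;Q)$. A triple $(R_1,R_2,R_\RI)\in\mathbb R_+^3$ lies in $\RARI(X;Y)$ if and only if some $Q\in\hP$ satisfies~\eqref{eq:rates} and $R_\RI\ge I(X;Y|Q)$.
\end{theorem}

With the observation after Lemma~\ref{lem:single}, this gives the operational meaning of tension.

\begin{corollary}
$\RARI(X;Y)=\RT(X;Y)$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:aci}: Converse}

Take a valid $(R_1,R_2)$ strategy. Clearly $H(W_1|X^n)\le\log N_1$. As $W_1$ takes at most $(|\sX||\sY|)^n$ values, Fano's inequality gives
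\begin{align*}
H(W_1|Y^n)&\le H(W_2|Y^n)+H(W_1|W_2)\\
&\le\log N_2+o(n).
\end{align*}
Since $W_1$ is a function of $(X^n,Y^n)$,
\begin{align*}
H(Y^n|X^nW_1)&=nH(Y|X)-H(W_1|X^n),\\
H(X^n|Y^nW_1)&=nH(X|Y)-H(W_1|Y^n),\\
H(X^nY^n|W_1)&=nH(XY)-H(W_1).
\end{align*}
Lemma~\ref{lem:single}, applied to $(X^n,Y^n,W_1)$, therefore yields a $Q\in\hP$ that satisfies~\eqref{eq:rates} and
\begin{align*}
I(XY;Q)&\ge\liminf\tfrac1nH(W_1),\\
I(X;Y|Q)&\le\limsup\tfrac1nI(X^n;Y^n|W_1).
\end{align*}
This is the converse for both regions.

\subsection{Proof of Theorem~\ref{thm:aci}: Achievability}

Fix $Q\in\hP$, let $\delta=n^{-1/3}$, and put
\[
a=I(X;Q),\quad b=I(Y;Q),\quad c=I(XY;Q).
\]
Write $p$ for the distribution of $n$ independent copies of $(X,Y,Q)$, and for its marginals and conditionals. Call a triple of sequences $(\bx,\by,\bq)$ of positive probability \emph{typical} if
\[
\tfrac1n\log\tfrac{p(\bx|\bq)}{p(\bx)},\quad
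\tfrac1n\log\tfrac{p(\by|\bq)}{p(\by)},\quad
\tfrac1n\log\tfrac{p(\bx,\by|\bq)}{p(\bx,\by)}
\]
are within $\delta$ of $a,b,c$, respectively. Under $p$ these are averages of $n$ bounded i.i.d.\ terms with means $a,b,c$. By Chebyshev's inequality, a triple is typical with probability $1-o(1)$.

Let $S_\bq$ be the set of pairs $(\bx,\by)$ such that $(\bx,\by,\bq)$ is typical, and let $S^X_\bq$ and $S^Y_\bq$ be its projections. Summing $p(\bx)\le2^{-n(a-\delta)}p(\bx|\bq)$ over $S^X_\bq$, and likewise for the other two sets, gives
\begin{equation}\label{eq:sizes}
\begin{gathered}
p(S^X_\bq)\le2^{-n(a-\delta)},\quad p(S^Y_\bq)\le2^{-n(b-\delta)},\\
p(S_\bq)\le2^{-n(c-\delta)}.
\end{gathered}
\end{equation}

\emph{Codebook:} Start with an empty codebook $\sC$ and with $D=\sX^n\times\sY^n$. As long as some $\bq$ has $p(D\cap S_\bq)\ge2^{-n(c+2\delta)}$, append it to $\sC$ and delete $S_\bq$ from $D$. This stops with $|\sC|\le2^{n(c+2\delta)}$. The set $D$ left uncovered satisfies
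\begin{align*}
p(D)&\le o(1)+\textstyle\sum_\bq p(\bq)\,p(D\cap S_\bq\,|\,\bq)\\
&\le o(1)+2^{n(c+\delta)}\max_\bq p(D\cap S_\bq)\\
&\le o(1)+2^{-n\delta}=o(1).
\end{align*}

\emph{Lists:} The two observers form the lists
\begin{align*}
L_1&=\{\bq\in\sC:X^n\in S^X_\bq\},\\
L_2&=\{\bq\in\sC:Y^n\in S^Y_\bq\},
\end{align*}
ordered as in $\sC$. Set
\[
N_1=\lceil2^{n(c-a+4\delta)}\rceil,\qquad N_2=\lceil2^{n(c-b+4\delta)}\rceil .
\]
By~\eqref{eq:sizes}, $\mathbb E|L_1|=\sum_{\bq\in\sC}p(S^X_\bq)\le2^{-n\delta}N_1$, and likewise $\mathbb E|L_2|\le2^{-n\delta}N_2$. Call the source pair \emph{good} if it lies outside $D$ and $|L_k|<N_k$ for $k=1,2$. By Markov's inequality, it is good with probability $1-o(1)$.

\emph{Encoding and decoding:} If the pair is good, the genie takes the first $\bq\in\sC$ with $(X^n,Y^n)\in S_\bq$. This codeword is on both lists. The genie sends observer $k$ its position in $L_k$, and the observer outputs its position in $\sC$. If the pair is not good, the genie sends $N_1$ and $N_2$, and both observers output $0$. Thus $W_1=W_2$ always; call this value $W$. The rates $\frac1n\log N_k$ tend to
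\[
c-a=I(Y;Q|X)\quad\text{and}\quad c-b=I(X;Q|Y).
\]

\emph{Common information:} Each nonzero value of $W$ confines the source pair to one set $S_\bq$. By~\eqref{eq:sizes}, it has probability at most $2^{-n(c-\delta)}$. Hence
\[
H(W)\ge\Pr[W\ne0]\,n(c-\delta)=nI(XY;Q)-o(n).
\]

\emph{Residual information:} Since $W$ is a function of $(X^n,Y^n)$,
\begin{align*}
&I(X^n;Y^n|W)\\
&\quad=nI(X;Y)+H(W|X^n)+H(W|Y^n)-H(W)\\
&\quad\le nI(X;Y)+\log N_1+\log N_2-nc+o(n)\\
&\quad=n\big(I(X;Y)+c-a-b\big)+o(n)\\
&\quad=nI(X;Y|Q)+o(n).
\end{align*}
So one strategy proves achievability for both regions. \hfill\IEEEQED

\paragraph*{Remark} The proof shows that neither region changes if the observers are required to agree with probability one.

\section{The Tension Bound on the Rate of Secure Sampling}
\label{sec:crypto}

In a protocol, the initial \emph{views} of Alice and Bob are $X^m$ and $Y^m$. The parties move alternately. The mover extends its view by a computation that uses only that view and fresh private randomness. It then sends a function of the extended view, which the other party appends to its own view. With probability one, each party halts after finitely many moves and outputs a function of its view. We denote the final views by $A$ and $B$, the outputs by $\hU^n$ and $\hV^n$, and the transcript of all messages by $F$. Thus $A$ determines $(X^m,F,\hU^n)$, and $B$ determines $(Y^m,F,\hV^n)$.

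\begin{definition}[\cite{PP14}]\label{def:secure}
Such a protocol is \emph{$\epsilon$-secure} if there are simulated views $\Sigma_A,\Sigma_B$, jointly distributed with $(U^n,V^n)$, such that $\Sigma_A-U^n-V^n$ and $U^n-V^n-\Sigma_B$ are Markov chains and
\begin{align}
\Delta\big((U^n,V^n),(\hU^n,\hV^n)\big)&\le\epsilon,\label{eq:correct}\\
\Delta\big((\Sigma_A,V^n),(A,\hV^n)\big)&\le\epsilon,\label{eq:simA}\\
\Delta\big((U^n,\Sigma_B),(\hU^n,B)\big)&\le\epsilon.\label{eq:simB}
\end{align}
The \emph{rate of statistically securely sampling} $(U,V)$ from $(X,Y)$ is the limit, as $\epsilon\downarrow0$, of the supremum of $n/m$ over all $\epsilon$-secure protocols.
\end{definition}

\begin{theorem}[{\cite[Corollary V.8]{PP14}}]\label{thm:rate}
Let $r$ be the rate of statistically securely sampling $(U,V)$ from $(X,Y)$. If $0<r<\infty$, then
\[
\RT(X;Y)\subseteq r\cdot\RT(U;V).
\]
If $r=\infty$, then $\RT(U;V)$ contains the origin.
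\end{theorem}

Privacy enters the proof only through the following Fano-type estimate, which is of a standard kind (compare~\cite{WW10,PP14}). Its short proof is in the appendix.

\begin{lemma}\label{lem:privacy}
Let $\epsilon\le\frac12$ and $\eta=H_2(\epsilon)+\epsilon\log(|\sU||\sV|)$. Every $\epsilon$-secure protocol satisfies
\begin{align*}
H(\hV^n|A)&\ge n(H(V|U)-\eta),\\
H(\hU^n|B)&\ge n(H(U|V)-\eta).
\end{align*}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:rate}}

Fix $Q\in\hP$ and write $T(X;Y|Q)=(s_1,s_2,s_3)$. It suffices to find a $Q'$ with
\begin{equation}\label{eq:goal}
T(U;V|Q')\le\tfrac1r(s_1,s_2,s_3),
\end{equation}
where $1/\infty=0$. Take a sequence of $\epsilon$-secure protocols with $\epsilon\to0$ and $m/n\to1/r$. We may assume that each has a fixed number of moves, since cutting a protocol off late enough at most doubles $\epsilon$ (see the appendix).

For each protocol, generate $Q^m$ from $(X^m,Y^m)$ letter by letter according to $p_{Q|XY}$, independently of the parties' randomness. Put $Z=(Q^m,F)$. We shall apply Lemma~\ref{lem:single} to $(\hU^n,\hV^n,Z)$.

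The view $A$ determines $X^m$, and $Q^m$ is independent of the execution given $(X^m,Y^m)$. Hence
\begin{align*}
I(\hV^n;Q^m|A)&\le I(A\hV^n;Q^m|X^m)\\
&\le I(Y^m;Q^m|X^m)=ms_1 .
\end{align*}
As $(A,Q^m)$ determines $(\hU^n,Z)$, Lemma~\ref{lem:privacy} gives
\begin{align}
H(\hV^n|\hU^nZ)&\ge H(\hV^n|AQ^m)\notag\\
&\ge n(H(V|U)-\eta)-ms_1 .\label{eq:one}
\end{align}
By symmetry,
\begin{equation}\label{eq:two}
H(\hU^n|\hV^nZ)\ge n(H(U|V)-\eta)-ms_2 .
\end{equation}

For the remaining bound we use the usual induction from secret key agreement~\cite{AC93,Maurer93}. Let $A_t,B_t,F_t$ be the views and the transcript after $t$ moves. If Alice makes move $t+1$ and sends $M$, then
\begin{align*}
I(A_{t+1};B_{t+1}|Q^mF_{t+1})&=I(A_{t+1};B_t|Q^mF_tM)\\
&\nle{a}I(A_{t+1};B_t|Q^mF_t)\\
&\nle{b}I(A_t;B_t|Q^mF_t),
\end{align*}
where (a) holds because $M$ is a function of $A_{t+1}$, and (b) because $A_{t+1}$ is generated from $A_t$ with fresh randomness. Bob's moves are symmetric. Therefore
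\begin{align}
I(\hU^n;\hV^n|Z)&\le I(A;B|Q^mF)\notag\\
&\le I(X^m;Y^m|Q^m)=ms_3 .\label{eq:three}
\end{align}

By~\eqref{eq:correct}, $\frac1n\sum_ip_{\hU_i\hV_i}\to p_{UV}$. Since $\eta\to0$ and $m/n\to1/r$, Lemma~\ref{lem:single} turns \eqref{eq:one}--\eqref{eq:three} into a $Q'$ with
\begin{align*}
H(V|UQ')&\ge H(V|U)-s_1/r,\\
H(U|VQ')&\ge H(U|V)-s_2/r,\\
I(U;V|Q')&\le s_3/r .
\end{align*}
This is~\eqref{eq:goal}. \hfill\IEEEQED

\paragraph*{Remark} The argument does not require $n\to\infty$, and it covers perfect security as the case $\epsilon=0$. It also uses less than Definition~\ref{def:secure} provides. The outputs need only be correct in their average single-letter distribution, and privacy is needed only in the per-letter form of Lemma~\ref{lem:privacy}, with any $\eta\to0$.

\section{Conclusion}

The two main results of~\cite{PP14} follow from a greedy list code and one single-letter lemma. Apart from elementary probability and information inequalities, the only outside result used is the Fenchel--Eggleston theorem, which supplies the cardinality bound. The structural properties of $\RT$ established in~\cite{PP14}, such as additivity and continuity, remain useful for computing and comparing regions, but neither theorem depends on them. We have not addressed the question, raised there, of when the tension bound is tight.

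\appendices
\section{Details Omitted from Section~\ref{sec:crypto}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:privacy}]
The Markov chain $\Sigma_A-U^n-V^n$ gives $nH(V|U)\le H(V^n|\Sigma_A)$. By~\eqref{eq:simA}, we can couple $(\Sigma_A,V^n)$ with $(A,\hV^n)$ so that they differ with probability at most $\epsilon$. Let $G$ be $1$ if they differ and $0$ otherwise. Then
\begin{align*}
H(V^n|\Sigma_A)&\le H(G)+H(V^n|\Sigma_AG)\\
&\le H_2(\epsilon)+\epsilon n\log|\sV|\\
&\qquad+\Pr[G=0]\,H(\hV^n|A,G=0)\\
&\le n\eta+H(\hV^n|A).
\end{align*}
The second inequality of the lemma follows in the same way from~\eqref{eq:simB}.
\end{IEEEproof}

\paragraph*{Fixing the number of moves} Given an $\epsilon$-secure protocol with $\epsilon>0$, choose $t$ such that both parties halt within $t$ moves with probability at least $1-\epsilon$. Run exactly $t$ moves, padding with idle ones, and let a party that has not halted output a fixed string. Each new view is a function of the old one. Apply the same functions to $\Sigma_A$ and $\Sigma_B$. This preserves the Markov chains and does not increase total variation distance. The outputs change with probability at most $\epsilon$, so \eqref{eq:correct}--\eqref{eq:simB} hold with $2\epsilon$.

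\end{document}
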